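\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\cell}{\mathcal C}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kg}{K_{\rm gal}}
\newcommand{\Kn}{K_{\rm thin}}
\newcommand{\Kk}{K_{\rm thick}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Sharp Tails and a Further Phase Transition\\ in Gravitational Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gravitational allocation assigns a cell of volume one to each star of a Poisson process in $\R^d$, $d\ge3$. Chatterjee, Peled, Peres and Romik found the cost (minus the log-probability) of a cell having volume $v$ beyond distance $R$ from its star, up to a factor $R^{o(1)}$, for $v=\exp(-R^\gamma)$. We find this cost for all $v$ bounded away from $1$, up to a power of $\log R$, and in several regimes up to a constant factor. In dimension $3$ it is always of order $R+R^3/\log^2(1/v)$. In dimensions $d\ge4$ there is a new phase transition at $v=R^{-d/(d-2)}$, and a fixed fraction of the cell travels distance $R$ at a cost of order $R^{2d/(d-1)}\log R$. The diameter of a cell has tail $\exp(-\Theta(R))$ for $d=3$ and $\exp(-\Theta(R(\log R)^{2-2/d}))$ for $d\ge4$. In the regime of thin wormholes our bounds differ by a factor $(\log R)^{1-1/(d-2)}$.
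\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The main results}

Fix $d\ge3$ and put a unit mass, called a star, at each point of a Poisson process $\CZ$ of unit intensity in $\R^d$. The stars generate the force
\[
F(x)=\sum_{z\in\CZ,\ |z-x|\uparrow}\frac{z-x}{|z-x|^d}.
\]
The {\bf cell} $\cell(z)$ of a star $z$ consists of $z$ and the points carried to it by the flow $\dot x=F(x)$. Chatterjee, Peled, Peres and Romik \cite{CPPR1} proved that the cells have volume $1$ and tile space. Let $z_0$ be the star whose cell contains the origin. We study
\[
X:=\operatorname{diam}\cell(z_0),\qquad Y:=|z_0|,\qquad Z_R:=\vol\big(\cell(z_0)\setminus B(z_0,R)\big).
\]
We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants for large $R$.

It was shown in \cite{CPPR1} that $-\log\P(X>R)$ is at least $cR(\log R)^{1-2/d}$ for $d\ge4$, and at least $c_\eps R(\log R)^{-4/3-\eps}$ for $d=3$. In \cite{CPPR2} the same authors bounded it above by $R^{1+o(1)}$. Our first result gives the exact order.

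\begin{theorem}\label{thm:diam}
We have
\[
-\log\P(X>R)\asymp\begin{cases}R&d=3,\\ R(\log R)^{2-2/d}&d\ge4.\end{cases}
\]
\end{theorem}

The main theorem of \cite{CPPR2} states that, for $\gamma>0$,
\[
\P\big(Z_R>e^{-R^\gamma}\big)=\exp\big(-R^{f_d(\gamma)+o(1)}\big),\qquad
f_d(\gamma)=\max\Big(1,\min\Big(d-2\gamma,\ 1+\frac{2-\gamma}{d-2}\Big)\Big),
\]
and that $\P(Z_R>R^{-C})=\exp(-R^{f_d(0)+o(1)})$ for some unspecified $C$. Larger volumes were left undetermined when $d\ge4$. For fixed $v\in(0,1)$, that paper places $-\log\P(Z_R>v)$ between $R^{d/(d-2)-o(1)}$ and $CR^d$. We know of no later improvement of these estimates. For the planar allocation to the zeros of the Gaussian entire function, Nazarov, Sodin and Volberg \cite{NSV} found the analogues of the tails of $X$ and $Y$, and of $\P(Z_R>v)$ for fixed $v$, up to constants in the exponent.

For $0\le v<1$ put
\[
I(R,v):=-\log\P(Z_R>v),\qquad t:=\log(1/v)\in(0,\infty],\qquad L:=\log R,
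\]
and define three costs:
\[
\Kg:=\frac{R^d}{t^2},\qquad \Kn:=R\Big(\frac{R^2}{t}\Big)^{\frac1{d-2}},\qquad \Kk:=R^{\frac{2d}{d-1}}\,v^{\frac{d-3}{d-1}}.
\]

\begin{theorem}\label{thm:main}
Fix $d\ge3$ and $0<v_1<1$. Uniformly in $0\le v\le v_1$, as $R\to\infty$,
\begin{equation}\label{eq:all}
I(R,v)=\big(R+\min(\Kg,\ \Kn+\Kk)\big)\,L^{O(1)}.
\end{equation}
Moreover, the following hold uniformly in the stated ranges.
\begin{enumerate}
\item[(a)] If $d=3$, then $I(R,v)\asymp R+R^3/t^2$ for all $0\le v\le v_1$.
\item[(b)] If $d=4$ and $t\ge R^{4/3}L^{-2/3}$, then $I(R,v)\asymp RL^{3/2}+R^4/t^2$.
\item[(c)] If $d\ge5$ and $t\ge R^2L$, then $I(R,v)\asymp RL^{2-2/d}$.
\item[(d)] Let $d\ge4$ and fix $0\le\beta<\frac d{d-2}$. If $v_1R^{-\beta}\le v\le v_1$, then
\[
I(R,v)\asymp R^{\frac{2d}{d-1}}\,v^{\frac{d-3}{d-1}}\,L.
\]
\item[(e)] Let $d\ge4$ and fix $\beta>\frac d{d-2}$ and $\gamma<2$. Suppose that $\beta L\le t\le R^{4/3}L^{-2/3}$ if $d=4$, or that $\beta L\le t\le R^\gamma$ if $d\ge5$. Then
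\[
c\,\Kn L\le I(R,v)\le C\,\Kn L^{2-\frac1{d-2}}.
\]
\end{enumerate}
\end{theorem}

Formula \eqref{eq:all} contains the main theorem of \cite{CPPR2}. It also shows that, for $d\ge4$,
\[
\P(Z_R>R^{-\beta})=\exp\big(-R^{e_d(\beta)+o(1)}\big),\qquad
e_d(\beta)=\begin{cases}\dfrac{2d-(d-3)\beta}{d-1}&0<\beta\le\frac d{d-2},\\[8pt] \dfrac d{d-2}&\beta\ge\frac d{d-2}.\end{cases}
\]
The corner of $e_d$ is a new phase transition. In \cite{CPPR2}, mass is moved either by a distant {\bf attracting galaxy} or through a {\bf wormhole}, a narrow tube lined with stars. These account for $\Kg$ and $\Kn$. A wormhole of the cheapest width carries a volume of only about $R^{-d/(d-2)}$. To carry more it must widen to radius $(v/R)^{1/(d-1)}$, and this {\bf thick wormhole} accounts for $\Kk$.

We also sharpen the estimate for $Y$ in \cite[Theorem 1.3]{CPPR2}.

\begin{theorem}\label{thm:Y}
We have $-\log\P(Y>R)\asymp R$ for $d=3$ and $-\log\P(Y>R)\asymp R^{4/3}$ for $d=4$. For $d\ge5$,
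\[
cR^{\frac d{d-1}}L^{\frac{d-2}{d-1}}\le-\log\P(Y>R)\le CR^{\frac d{d-1}}L^{\frac{2d-5}{d-1}}.
\]
\end{theorem}

One would like to know $I(R,v)$ up to a constant factor everywhere. We achieve this for $d=3$, but not for $d\ge4$. The bounds in (e) differ by a factor $L^{1-1/(d-2)}$, and in the transition windows not covered by (b)--(e) we prove only \eqref{eq:all}. The gap in (e) has a deterministic source. Our wormhole has about $L$ stars in each piece whose length equals its radius, while our converse forces only a bounded number. We expect the construction to be optimal. Proving this seems to require lower bounds for the field of a few equal masses along an arbitrary curve. Even the absence of exact curves of equilibria for finitely many positive masses in $\R^3$ was established only recently, by Enciso and Peralta-Salas \cite{EP}.

\subsection{Sketch of the proofs}

Here and in the section titles, ``lower'' and ``upper'' refer to bounds on probabilities.

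\subsubsection*{Lower bounds}
Following \cite{CPPR2,NSV}, we create a cylinder in which the force points along the axis and pushes outward on the side. We work under the Palm measure, so that the receiving star lies inside the cylinder. This avoids the polynomial loss of volume in \cite{CPPR2}.

The main saving is in the treatment of the ambient stars. In \cite{CPPR2} their force is made small by a separate cubature in each of many cubes. We only make their potential moderately small, and then cancel it by adjusting the wall of the wormhole, which acts as a Faraday cage. The link between such cages and equal-weight quadrature appears in work of Korevaar and Meyers \cite{KM}. Our wall consists of parallel lines of stars. Along each line the error is exponentially small in the number of stars per unit of radius, as for the trapezoidal rule \cite{TW}.

\subsubsection*{Upper bounds}
As in \cite{CPPR2,NSV}, a flow curve which travels distance $R$ in time $t$ must change its potential by about $R^2/t$. We control the share of the distant stars by averaging over the curve. The nearby stars form dense clusters, which we count using spanning forests. For thick wormholes we average over a whole bundle of flow curves. This is a capacity version of the length--area principle used in \cite{NSV}.

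If the potential changes little, the force is small along most of the curve. The strategy of testing this at many points comes from \cite{NSV,CPPR1}. In \cite{CPPR1} one point is used in each ball of radius $L^{2/d}$. To use $cL$ points per ball, as is done in the Gaussian setting of \cite{NSV}, we prove a new small ball estimate by Esseen's Fourier method \cite{Es}. The characteristic function of the forces is expressed through a potential of dipoles. This potential must oscillate near each large dipole, whatever the distant dipoles do.

\subsection{Proofs of Theorems \ref{thm:diam} and \ref{thm:Y}}

\begin{proof}[Proof of Theorem \ref{thm:diam}]
Cells are open, so $\{Z_R>0\}\subseteq\{X>R\}\subseteq\{Z_{R/2}>0\}$. Apply parts (a)--(c) of Theorem \ref{thm:main} with $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Y}]
As in \cite{CPPR2}, we have $\P(Y>R)=\E Z_R$. Hence, for each $t$,
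\[
e^{-t}\,\P(Z_R>e^{-t})\le\P(Y>R)\le e^{-t}+\P(Z_R>e^{-t}).
\]
Take $t=R$ for $d=3$ and $t=R^{4/3}$ for $d=4$. For $d\ge5$, use part (e) with $t=R^{d/(d-1)}L^{(2d-5)/(d-1)}$ on the left and $t=R^{d/(d-1)}L^{(d-2)/(d-1)}$ on the right.
\end{proof}

\section{Notation and background}

We always assume that $R$ is large. The letters $C,c$ denote positive constants which depend on $d$, and on $v_1,\beta,\gamma$ where these occur. We write $x=(x_1,x')$ with $x'\in\R^{d-1}$. Let $\omega$ be the area of the unit sphere in $\R^d$, and put
\[
\kappa:=\frac{\omega}{d-1},\qquad G(x):=\frac{|x|^{2-d}}{d-2},
\]
so that $\Delta G=-\omega\delta_0$. Let $\mu$ be the counting measure of $\CZ$ and let $\xi:=\mu-\vol$.

We take the following facts from \cite[Theorem 2, Proposition 5 and Section 4]{CPPR1}. The force is the compensated Poisson integral
\[
F(x)=\int\nabla G(x-z)\,d\xi(z),
\]
the limit of the integrals over large balls centered at $0$. The cells are open, have volume $1$, and cover almost all of space. Away from the stars, the flow multiplies volume by $e^{\omega s}$ in time $s$. Every point of a cell reaches the star in finite time, and
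\begin{equation}\label{eq:liouville}
\vol\{x\in\cell(z):\ x\text{ needs time at least $s$ to reach }z\}=e^{-\omega s}.
\end{equation}

We write $F(x|A)$ for the integral above restricted to $A$. For bounded $A$ we put $V(x|A):=\int_AG(x-z)\,d\xi(z)$. We have $F=\nabla V$ for a function $V$ defined up to an additive constant; it is minus the potential of \cite{CPPR2}. Along a flow curve $\Gamma$, the function $V$ increases by $\int_\Gamma|F|$, where the integral is with respect to arc length. The Cauchy--Schwarz inequality gives (see \cite[Lemma 4.1]{CPPR2})
\begin{equation}\label{eq:CS}
(\text{length of }\Gamma)^2\le(\text{duration of }\Gamma)\cdot(\text{increase of $V$ along }\Gamma).
\end{equation}

Since all cells have volume $1$, the cell containing the origin is a typical cell \cite{HP}. Thus
\begin{equation}\label{eq:palm}
\begin{split}
\P(Z_R>v)&=\E\,\#\{z\in\CZ\cap[0,1]^d:\vol(\cell(z)\setminus B(z,R))>v\}\\
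&=\P\big(\vol(\cell^0\setminus B(0,R))>v\big),
\end{split}
\end{equation}
where $\cell^0$ is the cell of the star $0$ in the configuration $\CZ\cup\{0\}$.

The exponential formula for the Poisson process gives
\begin{equation}\label{eq:char}
\Big|\E\exp\Big(i\int\psi\,d\xi\Big)\Big|=\exp\Big(-\int(1-\cos\psi)\Big),
\end{equation}
as well as the following form of Bernstein's inequality.

\begin{lemma}\label{lem:bern}
Suppose that $\|\psi\|_p^p\le p^pSM^{p-2}$ for all integers $p\ge2$. This holds, for instance, if $\|\psi\|_2^2\le S$ and $\|\psi\|_\infty\le M$. Then $\E\exp(\theta\int\psi\,d\xi)\le\exp(C\theta^2S)$ for $|\theta|\le c/M$, and
\[
\P\Big(\int\psi\,d\xi\ge H\Big)\le\exp\big(-c\min(H^2/S,\ H/M)\big).
\]
\end{lemma}

\begin{proof}
The logarithm of the expectation is $\sum_{p\ge2}\theta^p\int\psi^p/p!$, and $p^p\le e^pp!$. The tail bound follows from Markov's inequality.
\end{proof}

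We often use the following {\bf mean value bound}. If $f$ is harmonic in the $s$-neighborhood of a set of diameter at most $Cs$, then the supremum of $|f|$ on the set is at most $C$ times the average of $|f|$ on the neighborhood. By Jensen's inequality, this turns pointwise bounds on moments, or on exponential moments, into bounds for the supremum.

\section{Deviation estimates}

For $1\le\ell\le R$ let $G_\ell:=\min(G,\ell^{2-d}/(d-2))$. We split $V$ into a near part and a far part:
\[
P_\ell(x):=\sum_{z\in\CZ}(G-G_\ell)(x-z)\ge0,\qquad V_\ell:=V-P_\ell.
\]
Only stars within distance $\ell$ of $x$ contribute to $P_\ell(x)$, and
\[
V_\ell(x)-V_\ell(y)=\int\big(G_\ell(x-z)-G_\ell(y-z)\big)\,d\xi(z).
\]

\subsection{The far part of the potential}

Call a set of $\lfloor R/\ell\rfloor$ points of $B(0,2R)$ {\bf spread} if each ball of radius $s\ge\ell$ contains at most $100s/\ell$ of them. Put $S_3:=R$, $S_4:=1$, and $S_d:=L^2/R$ for $d\ge5$.

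\begin{lemma}\label{lem:far}
(a) Let $\ell=L^2$ and $H\ge1$. The probability that there are spread sets $\mathcal X,\mathcal Y$ with $\min_{\mathcal X}V_\ell-\max_{\mathcal Y}V_\ell\ge H$ is at most
\[
\exp\big(CR/L-c\min(H^2/S_d,\ HR)\big)+\exp(-R^{d+1}).
\]
(b) Let $d\ge4$ and $\ell=R^{9/10}$. With probability at least $1-\exp(-R^3)$, the oscillation of $V_\ell$ on $B(0,2R)$ is at most $R^2/L^2$.
\end{lemma}

\begin{proof}
On $B(0,2R)$ we have $|\nabla V_\ell|\le\mu(B(0,4R))+CR+|F(\cdot|B(0,4R)^c)|$. By Lemma \ref{lem:bern} and the mean value bound, the supremum of the last term has a bounded exponential moment. So $|\nabla V_\ell|\le R^{d+2}$ on $B(0,2R)$, except with probability $\exp(-R^{d+1})$. We may therefore round all points to the grid $R^{-d-3}\Z^d$, at the price of replacing $H$ by $H/2$ and $100$ by $200$.

(a) There are at most $R^{CR/\ell}=e^{CR/L}$ pairs of rounded sets. Fix a pair, let $\nu,\nu'$ be the uniform probability measures on the two sets, and let $\psi:=G_\ell*(\nu-\nu')$. We must bound $\P(\int\psi\,d\xi\ge H/2)$.

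For $s\ge\ell$, the function $m_s(z):=(\nu+\nu')(B(z,s))$ is at most $Cs/R$ and has integral at most $Cs^d$. On $B(0,4R)$ we have $|\psi|\le C\sum_ss^{2-d}m_s$, where $s$ ranges over the numbers $2^j\ell$ in $[\ell,16R]$. Outside this ball, $|\psi(z)|\le CR|z|^{1-d}$. Hence, for $2\le p\le\infty$,
\[
\|\psi\|_p\le CR^{-1+1/p}\sum_ss^{3-d+(d-1)/p}.
\]
For $d=3$ this gives $\|\psi\|_p\le CpR^{-1+3/p}$. For $d\ge4$ it gives $\|\psi\|_2^2\le CS_d$ and $\|\psi\|_\infty\le C/R$. In all cases Lemma \ref{lem:bern} applies with $S=CS_d$ and $M=C/R$.

(b) For each of the $R^C$ pairs of grid points $x,y$, apply Lemma \ref{lem:bern} to $\psi=G_\ell(x-\cdot)-G_\ell(y-\cdot)$. Here $\|\psi\|_2^2\le CL$ and $\|\psi\|_\infty\le R^{-9/5}$.
\end{proof}

\subsection{The near part of the potential}

The next lemma says that a connected set on which $P_\ell$ is large is unlikely to owe this to many stars.

\begin{lemma}\label{lem:near}
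Let $1\le\ell\le R$, $CL\ell^2\le H\le R^3$ and $n,N\ge1$. Outside an event of probability at most $R^{Cn}(CL\ell^2/H)^N$, the following holds. For every compact $\CS\subset B(0,2R)$ with at most $n$ components on which $P_\ell\ge H$, there is a set $\CR$ of fewer than $N$ stars such that
\[
\sum_{z\in\CR}G(x-z)\ge P_\ell(x)-H/2\qquad\text{for all }x\in\CS.
\]
\end{lemma}

\begin{proof}
Let $\theta:=H/(C_1L)\ge1$, with $C_1$ large, and let $s_*:=\theta^{-1/(d-2)}$. For $x\in\CS$ let $s(x)$ be the largest $s\in[0,\ell]$ with $\mu(\bar B(x,s))\ge\theta s^{d-2}$. If $\bar B(x,s_*)$ contains a star, then $s(x)\ge s_*$. So either $s(x)=0$ or $s(x)\ge s_*$.

The stars at distance in $(s(x),\ell]$ from $x$ lie in at most $CL$ dyadic shells, and each shell contributes at most $C\theta$ to $P_\ell(x)$. Their total contribution is thus at most $H/2$. In particular $s(x)\ge s_*$. Let $\CR$ be the set of stars in $\bigcup_{x\in\CS}\bar B(x,s(x))$. It satisfies the required inequality, and it remains to bound its size.

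We claim that $\CR$ is spanned by a forest with at most $n$ trees and total length at most $C\tau|\CR|$, where $\tau:=(\ell^2/\theta)^{1/d}$. By Vitali's lemma there are finitely many disjoint balls $B_i=\bar B(x_i,s_i)$ of our family such that every ball of the family lies in some $5B_i$. The balls $5B_i$ cover $\CS$ and each meets $\CS$, so their intersection graph has at most $n$ components. Fix a spanning forest of this graph.

Partition $\CR$ into sets $A_i$ with $\CZ\cap B_i\subseteq A_i\subseteq5B_i$. Then, for each edge $\{i,j\}$ of the forest, labelled so that $s_i\ge s_j$, add one star of $B_j$ to $A_i$. The enlarged sets satisfy
\[
A_i\subseteq11B_i,\qquad |A_i|\ge\theta s_i^{d-2},\qquad \sum_i|A_i|\le2|\CR|.
\]
Among any $k$ points in a ball of radius $s$, two are within distance $Csk^{-1/d}$. By induction, such points have a spanning tree of length at most $Csk^{1-1/d}$. So $A_i$ has a spanning tree of length at most $C\tau|A_i|$. The union of these trees has at most $n$ components, which proves the claim.

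There are $(k+1)^{k-1}\le C^kk!$ rooted forests on $k$ labelled vertices. The indicator that a forest has length at most $C\tau k$ is bounded by $C^k\prod_ee^{-|e|/\tau}$, the product being over its edges. By Mecke's formula, the expected number of $k$-sets of stars in $B(0,3R)$ with a forest as in the claim is at most
\[
C^k\max_{1\le j\le n}(CR^d)^j(C\tau^d)^{k-j}\le R^{Cn}(C\tau^d)^k.
\]
Sum over $k\ge N$.
\end{proof}

\subsection{The derivative of the force}

\begin{lemma}\label{lem:hess}
Let $r\ge1$ and let $w_1,\dots,w_n$ be $20r$-separated. Put $B_i:=B(w_i,5r)$ and
\[
T_i:=\mu(B_i)+r^d\sup_{B(w_i,3r)}|DF(\cdot|B_i^c)|.
\]
Then $\E\exp(c\sum_iT_i)\le\exp(Cnr^d)$.
\end{lemma}

\begin{proof}
The terms $\mu(B_i)$ are independent Poisson variables, so by Cauchy--Schwarz we need only treat the suprema. By the mean value bound, it suffices to treat $\sum_i|DF(w_i+y|B_i^c)|$ for a fixed $|y|\le4r$. At the cost of a factor $C^n$, we may replace the norm of the $i$th matrix by a fixed entry with a fixed sign. The sum is then $\int\psi\,d\xi$, where
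\[
\psi(z)=\sum_i\pm1_{B_i^c}(z)\,\partial_{a_i}\partial_{b_i}G(w_i+y-z).
\]
Let $f_i$ be the uniform probability density on $B(w_i+y,r)$. By Newton's theorem, $\psi$ differs from $\sum_i\pm\partial_{a_i}\partial_{b_i}(G*f_i)$ by a function supported in $\bigcup_iB_i$ and bounded by $Cr^{-d}$. The Calder\'on--Zygmund inequality $\|\partial_a\partial_b(G*f)\|_p\le Cp\|f\|_p$, valid for $p\ge2$ \cite[Chapter II]{St}, gives $\|\psi\|_p\le Cpr^{-d}(nr^d)^{1/p}$. Apply Lemma \ref{lem:bern} with $S=Cnr^{-d}$, $M=Cr^{-d}$ and $\theta=cr^d$.
\end{proof}

\section{Small ball estimate for the force at many points}

\begin{theorem}\label{thm:ball}
There is $C_0=C_0(d)$ such that for each $\delta\in(0,1/2)$ there is $\eta>0$ for which the following holds when $\eps$ is small enough. Put $\Lambda:=\log(1/\eps)$ and $k:=\lceil\delta\Lambda\rceil$. Let $1\le r\le\Lambda$ and let $w_1,\dots,w_n$ be $20r$-separated. For each $i$, let $y_{i1},\dots,y_{ik}\in B(w_i,3r)$ be points for which some coordinate runs through an arithmetic progression of step $r/(dk)$. Then, for $\eps'\ge\eps$,
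\[
\P\big(|F(y_{ij})|\le\eps'\text{ for all }i,j\big)\le\Big[4^k\Big((\eps'\eps^{-C_0\delta})^{dk}+e^{-\eta r^d}\Big)\Big]^n.
\]
\end{theorem}

The theorem follows from a deterministic lemma.

\begin{lemma}\label{lem:dipole}
In the setting of Theorem \ref{thm:ball}, let $\zeta_{ij}\in\R^d$ satisfy $|\zeta_{ij}|\le2/\eps$, and put
\[
\phi(z):=\sum_{i,j}\zeta_{ij}\cdot\nabla G(y_{ij}-z).
\]
If $\int_{B(w_i,10r)}(1-\cos\phi)\le\eta r^d$ for some $i$, then $\max_j|\zeta_{ij}|\le\eps^{-C_0\delta}$ for that $i$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Let the $\zeta_{ij}$ be independent, each the difference of two independent uniform points of $B(0,1/\eps')$. Their characteristic function is nonnegative, and is at least $\cos^21>1/4$ on $\bar B(0,\eps')$. By \eqref{eq:char}, the probability in question is at most
\[
4^{nk}\,\E_\zeta\exp\Big(-\int(1-\cos\phi)\Big).
\]
The balls $B(w_i,10r)$ are disjoint. So, by the lemma, the exponential is at most
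\[
\prod_i\Big(1\{\max_j|\zeta_{ij}|\le\eps^{-C_0\delta}\}+e^{-\eta r^d}\Big).
\]
The factors are independent, and $\P(|\zeta_{ij}|\le s)\le(\eps's)^d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dipole}]
We first show that $|\nabla\phi|\le C\eps^{-\delta}$ on the sphere $\partial B(w_i,6r)$. Fix $x$ on this sphere and a unit vector $\theta$. The sum $\sum_{i'}|w_{i'}-x|^{-d-1}$ is at most $Cr^{-d-1}$. Consequently,
\[
|\partial_\theta^m\phi(x)|\le m!\,(C/r)^m\,k/\eps\qquad(m\ge2).
\]
So on an interval $J=[0,cr]$, the function $s\mapsto\phi(x+s\theta)$ is within $\eta$ of its Taylor polynomial $p$ of degree $N=\lceil4\Lambda\rceil$.

Use polar coordinates about $x$. For at least half of the directions $\theta$ we have
\[
\int_J\big(1-\cos\phi(x+s\theta)\big)s^{d-1}\,ds\le C\eta r^d.
\]
Splitting $J$ at $s=\eta^{1/d}r$ shows that for these directions $\int_J(1-\cos p)\le C\eta^{1/d}r$.

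The set $E:=\{s\in J:|p'(s)|\ge N/\eta\}$ is a union of at most $CN$ intervals on which $p'$ is monotone. Van der Corput's lemma gives $|\int_E\cos p|\le C\eta$. Hence $|E|\le C\eta^{1/d}|J|$.

Remez's inequality \cite[Theorem 5.1.1]{BE} implies the following. If a polynomial of degree at most $N$ is bounded by $1$ on $J$ outside a set of measure $\sigma|J|\le|J|/2$, then it is bounded by $e^{CN\sqrt\sigma}$ on $J$. Therefore
\[
|\theta\cdot\nabla\phi(x)|=|p'(0)|\le(N/\eta)\exp\big(CN\eta^{1/(2d)}\big)\le\eps^{-\delta},
\]
provided that $\eta$ is small in terms of $\delta$ and $\eps$ is small in terms of both. As this holds for half of the directions, $|\nabla\phi(x)|\le C\eps^{-\delta}$.

Now let $e$ be the coordinate in which the $y_{ij}$ form a progression, and let $e'$ be any other. Put $\pi(z):=z_e+\sqrt{-1}\,z_{e'}$, and fix $j$. Let $q$ be the complex polynomial of degree $k$ with $q(\pi(w_i))=0$ such that $q'$ equals $1$ at $\pi(y_{ij})$ and $0$ at the other $k-1$ points $\pi(y_{ij'})$. By Lagrange's formula, on $\pi(\bar B(w_i,6r))$ we have
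\[
|q'|\le\frac{(9dk)^{k-1}}{(j-1)!\,(k-j)!}\le C^k.
\]
The function $Q:=q\circ\pi$ is harmonic, so Green's identity gives
\[
\omega\,|\pi(\zeta_{ij})|=\Big|\omega\sum_{j'}\zeta_{ij'}\cdot\nabla Q(y_{ij'})\Big|=\Big|\int_{\partial B(w_i,6r)}\big(Q\,\partial_n\phi-\phi\,\partial_nQ\big)\Big|.
\]
The right side does not change if we subtract a constant from $\phi$. It is therefore at most $C^kr^d\eps^{-\delta}\le\eps^{-C\delta}$. Since $e'$ and $j$ were arbitrary, the lemma follows.
\end{proof}

\section{Proof of the main theorem -- upper bound}

Let $E(R,v)$ be the event that some star $z\in[0,1]^d$ satisfies $\vol(\cell(z)\setminus B(z,R))>v$. By \eqref{eq:palm} and Cauchy--Schwarz, $\P(Z_R>v)\le C\,\P(E(R,v))^{1/2}$. We bound $\P(E(R,v))$ using three propositions. Define
\[
J_d(H):=\begin{cases}\min(H^2/R,\ HR)&d=3,\\ \min(H^2,\ RH^{1/2}\log H)&d=4,\\ RH^{1/(d-2)}\log H&d\ge5.\end{cases}
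\]

\begin{proposition}\label{prop:steep}
Let $L^{12}\le H\le R^{5/2}$. The probability that $B(0,2R)$ contains two curves $\Gamma_1,\Gamma_2$ of diameter at least $R/5$ with $\inf_{\Gamma_2}V-\sup_{\Gamma_1}V\ge H$ is at most $\exp(CR/L-cJ_d(H))$.
\end{proposition}

\begin{proposition}\label{prop:quiet}
There is $\eps_0>0$ such that the following holds for $R^{-1/4}\le\eps\le\eps_0$. The probability that $B(0,2R)$ contains a flow curve $\Gamma$ of diameter at least $R/5$ with $\int_\Gamma|F|\le\eps R$ is at most $\exp\big(-cR(\log\frac1\eps)^{2-2/d}\big)$.
\end{proposition}

\begin{proposition}\label{prop:thick}
If $d\ge4$ and $R^{-d/(d-2)}\le v<1$, then $\P(E(R,v))\le\exp(-c\Kk L)$.
\end{proposition}

\begin{proof}[Proof of the lower bounds on $I(R,v)$ in Theorem \ref{thm:main}]
On $E(R,v)$, by \eqref{eq:liouville}, some point outside $B(z,R)$ reaches $z$ in time at most $t/\omega$. Follow its flow curve from its last visit to $\partial B(z,R)$. Cut the curve when it first comes within distance $3R/4$, $R/2$ and $R/4$ of $z$. This gives consecutive arcs $\Gamma_1,\Gamma,\Gamma_2\subset B(0,2R)$ of diameter at least $R/4$. By \eqref{eq:CS},
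\[
\inf_{\Gamma_2}V-\sup_{\Gamma_1}V=\int_\Gamma|F|\ge H_t:=\frac{\omega R^2}{16t}.
\]

First take $\eps=\eps_0$ if $d=3$, and $\eps=R^{-1/4}$ if $d\ge4$. Either the event of Proposition \ref{prop:quiet} occurs, or that of Proposition \ref{prop:steep} occurs with $H=\eps R$. So for every $v$,
\begin{equation}\label{eq:floor}
I(R,v)\ge cR\quad(d=3),\qquad I(R,v)\ge cRL^{2-2/d}\quad(d\ge4).
\end{equation}
Next, Proposition \ref{prop:steep} and \eqref{eq:floor} give $I(R,v)\ge cJ_d(H_t)$ whenever $H_t\ge L^{12}$. These two estimates yield the lower bounds in (a), (b), (c) and (e). For $d=4$, note that the two terms in $J_4(H_t)$ are comparable at $t=R^{4/3}L^{-2/3}$. Proposition \ref{prop:thick} yields the lower bound in (d).

Finally, $J_d(H_t)\ge c\min(\Kg,\Kn)$ when $H_t\ge L^{12}$, while $\Kn\le RL^{13}$ otherwise. Also, $\Kk\le CL\Kn$ when $d\ge4$ and $v<R^{-d/(d-2)}$. Together with Proposition \ref{prop:thick} and part (a), this proves the lower bound in \eqref{eq:all}.
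\end{proof}

\subsection{Curves with a large potential difference}

\begin{proof}[Proof of Proposition \ref{prop:steep}]
Let $\ell=L^2$, $n=\lfloor R/\ell\rfloor$ and $m=\sup_{\Gamma_1}V$. The projection of $\Gamma_1$ on some line covers an interval of length $R/5$. So $\Gamma_1$ contains a spread set, and on this set $V_\ell\le V\le m$.

Similarly, $\Gamma_2$ crosses $4n$ consecutive parallel slabs of width $R/(20n)$. In every second slab choose a subarc which crosses it and stays in it. Points taken from $n$ different subarcs form a spread set. Outside the event of Lemma \ref{lem:far}(a) for $H/2$, there are therefore $n$ subarcs on which $V_\ell<m+H/2$ throughout. On their union $\CS$ we have $P_\ell\ge H/2$.

Outside the event of Lemma \ref{lem:near} for $H/2$, we obtain a set $\CR$ of fewer than $N$ stars whose potential is at least $H/4$ on $\CS$. Here $N$ is still to be chosen. Let $\nu$ be a measure on $\CS$ whose projection is Lebesgue measure on the $n$ intervals. It has mass $R/20$, and $\nu(B(x,s))\le2s$ for every ball. Hence
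\[
\frac{HR}{80}\le\sum_{z\in\CR}\int\min(G(x-z),H)\,d\nu(x)\le\begin{cases}CNL&d=3,\\ CNH^{1-1/(d-2)}&d\ge4.\end{cases}
\]
This is impossible if $N=cRH/L$ for $d=3$, or $N=cRH^{1/(d-2)}$ for $d\ge4$, with $c$ small.

The event of Lemma \ref{lem:near} has probability at most $e^{CR/L}H^{-N/2}$. We have $N\log H\ge cJ_d(H)$, except possibly when $d=3$ and $H<R^{1/2}$, in which case the proposition is trivial. The two terms in Lemma \ref{lem:far}(a) are also within the claimed bound.
\end{proof}

\subsection{Curves with a small force}

\begin{proof}[Proof of Proposition \ref{prop:quiet}]
Fix a small $\delta=\delta(d)$, and let $\eta,\Lambda,k$ be as in Theorem \ref{thm:ball}. Put
\[
r:=(d\Lambda^2/\eta)^{1/d},\qquad M:=\eps^{-\delta}.
\]
Tile space by cubes of side $r/d$. The curve $\Gamma$ meets all members of some connected family of $\lfloor R/(5r)\rfloor$ cubes. From their centers select, by a fixed rule, $3n$ points $w_i$ which are $20r$-separated, with $n\asymp R/r$. There are at most $CR^dC^n$ possible selections.

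For a given selection, Lemma \ref{lem:hess} shows that $T_i>M$ for more than $n$ indices with probability at most $\exp(Cnr^d-cnM)\le\exp(-n\Lambda^3)$. Discard these events. At most $n$ indices have $\int_{\Gamma\cap\bar B(w_i,2r)}|F|>\eps R/n$. So there are $n$ indices for which
\[
T_i\le M\qquad\text{and}\qquad\int_{\Gamma\cap\bar B(w_i,2r)}|F|\le C\eps r.
\]

Fix such an $i$. The curve passes within $r/2$ of $w_i$ and leaves $B(w_i,2r)$. So it has a subarc in $\bar B(w_i,2r)$ on which some coordinate $x_e$ covers an interval $J$ of length $r/d$. Call $s\in J$ \emph{bad} if either of the following holds:
\begin{itemize}
\item $s$ is within $M^{-2}$ of the $e$th coordinate of a star in $B(w_i,5r)$;
\item $|F|>\eps M$ at every point of the subarc with $x_e=s$.
\end{itemize}
The bad set has measure at most $2/M+Cr/M<r/(dk)$. Hence $J$ contains a progression of $k$ terms and step $r/(dk)$ with no bad term.

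This gives $k$ points of $\Gamma$ at which $|F|\le\eps M$ and which are at distance at least $M^{-2}$ from all stars. Since $T_i\le M$, we have $|DF|\le CM^{2d+1}$ within distance $d\eps$ of these points. Round the first term of the progression to $\eps\Z$, keeping the step, and round the other $d-1$ coordinates of each point to $\eps\Z$. The resulting points $y_{ij}$ satisfy
\[
|F(y_{ij})|\le\eps':=\eps M^{2d+2}.
\]

For each $i$ there are at most $d(Cr/\eps)^{(d-1)k+1}$ possibilities for $(y_{ij})_j$. Note also that $e^{-\eta r^d}=\eps^{d\Lambda}\le\eps^{dk}$. By Theorem \ref{thm:ball}, the probability that such points exist near $n$ given centers is at most the $n$th power of
\[
d(Cr/\eps)^{(d-1)k+1}\cdot2\cdot4^k\,\eps^{(1-(2d+2+C_0)\delta)dk}.
\]
This is at most $\eps^{k/2}$ if first $\delta$ and then $\eps_0$ are chosen small. The total probability is thus at most $CR^dC^n(e^{-n\Lambda^3}+e^{-nk\Lambda/2})\le e^{-cn\Lambda^2}$, and $n\Lambda^2\asymp R\Lambda^{2-2/d}$.
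\end{proof}

\subsection{Bundles of curves}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
Put $q:=\frac{d-3}{d-1}\in(0,1)$, so that $\Kk=R^3(v/R)^q\in[R,R^{8/3}]$. Let $\ell=R^{9/10}$, $H_0=R^2/L^2$ and $N=c_1\Kk$, with $c_1$ small. Discard the exceptional event of Lemma \ref{lem:far}(b), and that of Lemma \ref{lem:near} for $H=H_0$ and $n=1$. Together they have probability at most $e^{-cNL}$. We show that $E(R,v)$ then cannot occur.

Suppose it does, with star $z$. Let $A$ be the set of points of $\cell(z)\setminus B(z,R)$ which reach $z$ in time less than $\omega^{-1}\log(2/v)\le CL$. By \eqref{eq:liouville}, $\vol(A)\ge v/2$. For $x\in A$ let $\gamma_x$ be the flow curve starting at $x$, and let $s_x^0$ be the time of its last visit to $\partial B(z,R)$. For $\rho\in[R/4,R/2]$ let $s_x(\rho)$ be the first later time at which it is at distance $\rho$ from $z$. Put
\[
y_x(\rho):=\gamma_x(s_x(\rho)),\qquad h_x(\rho):=V(y_x(\rho))-V(\gamma_x(s_x^0)).
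\]
The function $h_x$ is monotone, and by \eqref{eq:CS},
\begin{equation}\label{eq:hs}
h_x(\rho)\ge\frac{R^2}{4s_x(\rho)}\ge3H_0.
\end{equation}
Since $P_\ell\ge0$ and $V_\ell$ oscillates by at most $H_0$, we have $P_\ell\ge h_x(\rho)-H_0$ on $\gamma_x$ from time $s_x(\rho)$ on. So all the points $y_x(\rho)$ lie in the component of $z$ in $\{P_\ell\ge H_0\}\cap\bar B(z,R)$. Lemma \ref{lem:near} gives a set $\CR$ of fewer than $N$ stars with
\begin{equation}\label{eq:R}
\sum_{w\in\CR}G(y_x(\rho)-w)\ge h_x(\rho)/2\qquad\text{for all }x,\rho.
\end{equation}

We now build a measure of small potential on these points. For $j\in\Z$ write $\langle j\rangle:=1+j^2$, and let $J_{x,j}$ be the interval of $\rho$ on which $2^jR^2\le h_x(\rho)<2^{j+1}R^2$. Since $\sum_j\langle j\rangle^{-1}<\infty$, two applications of the pigeonhole principle give a $j$ and a set $A'\subseteq A$ with
\[
\vol(A')\ge cv/\langle j\rangle,\qquad|J_{x,j}|\ge cR/\langle j\rangle\quad\text{for }x\in A'.
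\]
Let $h:=2^jR^2$. The integral of $|F(y_x(\rho))|$ over $J_{x,j}$ is at most the increase of $V$ along the corresponding arc, and so is at most $h$. Hence $|F(y_x(\rho))|\le u:=Ch\langle j\rangle/R$ on a set $J_x'\subseteq J_{x,j}$ of at least half the measure. Define
\[
\nu(E):=\frac1{\vol(A')}\int_{A'}\big|\{\rho\in J_x':y_x(\rho)\in E\}\big|\,dx.
\]

The mass of $\nu$ is at least $cR/\langle j\rangle$. Since $\rho$ is the distance to $z$, every ball of radius $s$ has measure at most $2s$. At the times $s_x(\rho)$ with $\rho\in J'_x$ the speed is at most $u$, and by \eqref{eq:hs} these times are at least $2^{-j-3}$. As the flow expands volume,
\[
\nu(E)\le\frac u{\vol(A')}\int_{2^{-j-3}}^\infty e^{-\omega s}\vol(E)\,ds\le D\vol(E),\qquad
D:=C\,\frac Rv\,2^j\langle j\rangle^2\exp(-\omega2^{-j-3}).
\]
Thus $\nu(B(y,s))\le C\min(s,Ds^d)$. Summing over dyadic shells gives $G*\nu\le CD^q$ everywhere. Integrating \eqref{eq:R} against $\nu$, we get $chR/\langle j\rangle\le CND^q$, that is,
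\[
N\ge cR^3(v/R)^q\cdot2^{(1-q)j}\langle j\rangle^{-3}\exp(q\omega2^{-j-3}).
\]
The factor after the dot is bounded below uniformly in $j\in\Z$. For small $c_1$ this is a contradiction.
\end{proof}

\section{The force in a long prism}

Let $\alpha:=1/(4d)$. Let $R'\in[20R,40R)$ and $r\in[1,L]$ be powers of $2$, and put
\[
\Pi:=[-R',R']\times[-r,r]^{d-1}.
\]

\begin{lemma}\label{lem:prism}
There is an event of probability at least $e^{-CR}$, determined by the stars outside $\Pi$, on which the following holds. For $|x_1|\le2R$ and $|x'|\le r/2$,
\[
F(x)=\sum_{z\in\CZ\cap\Pi}\nabla G(x-z)+\big(0,\ \kappa x'+O(|x'|^2/r)\big)+\nabla h(x)+O(R^{1-d/2-\alpha}).
\]
The function $h$ depends only on the stars outside $\Pi$ and is harmonic on the whole infinite cylinder $\{|x'|\le r/2\}$. On that cylinder $|\nabla h|\le Cr^{1-d/2}$ and, if $d\ge4$, also $|h|\le Cr^{2-d/2}$.
\end{lemma}

\begin{proof}
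The force of minus Lebesgue measure on the infinite prism $\R\times[-r,r]^{d-1}$ has the form $(0,f(x'))$. Inside the prism $f$ has divergence $\omega$, and it commutes with the symmetries of the cube. So $f(0)=0$ and $Df(0)=\kappa\,\mathrm{Id}$. By scaling, $f(x')=\kappa x'+O(|x'|^2/r)$ for $|x'|\le r/2$. Truncating the prism to $\Pi$ changes the force by $O(r^{d-1}R^{2-d})$, which is within the error term. It remains to treat $F(x|\Pi^c)$.

Consider a cube $Q$ of side $D=2^j\ge1$. Divide it into at most $D^{1/4}$ subcubes of side $\ell=2^{\lceil(1-\alpha)j\rceil}$. Each subcube contains exactly $\ell^d$ stars with probability at least $c\ell^{-d/2}$. Condition on this for all subcubes. For $\dist(x,Q)\ge D/8$, the variable $V(x|Q)$ is then a sum of $D^d$ independent centered terms, each bounded by $C\ell D^{1-d}$. So its standard deviation is at most $CD^{2-d/2-\alpha}$.

By the mean value bound, with conditional probability at least $1/2$, we have $|V(x|Q)|\le CD^{2-d/2-\alpha}$ whenever $D/4\le\dist(x,Q)\le2dD$. Since $\xi(Q)=0$, the Kelvin transform of $V(\cdot|Q)$ vanishes at the center of $Q$. Hence, for $\dist(x,Q)\ge D/2$,
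\begin{equation}\label{eq:cube}
|V(x|Q)|+D\,|F(x|Q)|\le CD^{2-d/2-\alpha}\Big(\frac D{\dist(x,Q)}\Big)^{d-1}.
\end{equation}
Thus \eqref{eq:cube} holds with probability at least $\exp(-CD^{1/4}\log(2D))$.

Tile each of the following shells by cubes of side $D$:
\begin{align*}
&[-R',R']\times\big([-2D,2D]^{d-1}\setminus[-D,D]^{d-1}\big),&&D=r,2r,\dots,R'/2,\\
&[-2D,2D]^d\setminus[-D,D]^d,&&D=R',2R',\dots,R'^2/2.
\end{align*}
A shell of the first kind has $CR/D$ cubes, and a shell of the second kind has $C$ cubes. By independence, \eqref{eq:cube} holds for all the cubes with probability at least $e^{-CR}$.

Let $h$ be the sum of $V(\cdot|Q)$ over the cubes of the first kind. For $|x'|\le r/2$, the sum of $(D/\dist(x,Q))^{d-1}$ over one shell is bounded. Summing \eqref{eq:cube} over $D$ gives the bounds on $h$ and $\nabla h$. The cubes of the second kind exert a force $O(R^{1-d/2-\alpha})$ on $B(0,3R)$. Finally, the force from outside $[-R'^2,R'^2]^d$ has standard deviation $O(R^{2-d})$. With probability at least $1/2$ it is $O(R^{2-d})$ on all of $B(0,3R)$.
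\end{proof}

\section{A Faraday cage made of equal masses}

We use the theorem of Bondarenko, Radchenko and Viazovska \cite{BRV}. For each $m\ge1$ there are $M\le Cm^{d-2}$ points of $S^{d-2}$ over which every polynomial of degree at most $2m$ has the same average as over the sphere.

\begin{theorem}\label{thm:cage}
Let $d\ge4$. There is $C_3\ge8$ with the following property. Let $a>0$, let $m\ge1$ be an integer, and let $H\ge(m/a)^{d-2}$. Let $\phi$ be harmonic, with $|\phi|\le H$, on the infinite cylinder $\{|x'|\le C_3a\}$. Then there are a multiset $\mathcal W\subset\{|x'|=a\}$ and a constant $\phi_*$ such that:
\begin{enumerate}
\item[(i)] each slab $\{s\le x_1\le s+a\}$ contains at most $CHa^{d-2}$ points of $\mathcal W$;
\item[(ii)] for $|x'|\le a/C_3$,
\[
\Big|\sum_{w\in\mathcal W}G(x-w)-\phi(x)-\phi_*\Big|\le CH\Big[\Big(\frac{C_3|x'|}a\Big)^m+\exp\Big(-\frac{cHa^{d-2}}{m^{d-2}}\Big)\Big].
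\]
\end{enumerate}
\end{theorem}

\begin{proof}
By scaling we may take $a=1$.

{\bf Step 1: truncation.} Let $\phi_l$ be the component of $\phi$ of degree $l$ in the spherical harmonic expansion in $x'/|x'|$. It is a weighted average of rotations of $\phi$, and so is harmonic. In the Taylor expansion of $\phi(x_1,\cdot)$ at $0$, the term of degree $j$ is at most $H(C|x'|/C_3)^j$. Only the terms with $j\ge l$ contribute to $\phi_l$. The projection onto degree $l$ has norm at most $C(l+1)^d$ on $L^\infty$. If $C_3$ is large, it follows that $\tilde\phi:=\sum_{l\le m}\phi_l$ satisfies
\[
|\tilde\phi|\le CH\quad\text{for }|x'|\le3,\qquad|\phi-\tilde\phi|\le CH|x'|^m\quad\text{for }|x'|\le1.
\]

{\bf Step 2: a continuous wall.} Let $f$ be a function on $\Sigma:=\{|x'|=1\}$ with bounded derivatives up to order $3$. Let $f^-$ be its bounded harmonic extension to the inside of $\Sigma$. Let $f^+$ be its harmonic extension to the outside with $|f^+|\le\|f\|_\infty|x'|^{3-d}$. With $\partial_\rho$ the radial derivative, put
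\[
\mathcal Df:=(\partial_\rho f^--\partial_\rho f^+)/\omega.
\]
Schauder's boundary estimates give $\|\mathcal Df\|_\infty\le C\|f\|_{C^3}$. The potential of the surface density $\mathcal Df$ has the same Laplacian as the function glued from $f^-$ and $f^+$. Both are bounded and tend to $0$ as $|x'|\to\infty$, so they coincide by Liouville's theorem. The operator $\mathcal D$ commutes with translations along the axis and with rotations about it, and $\mathcal D1=(d-3)/\omega$.

Let $\phi_*:=KH$, and let $\sigma:=\mathcal D(\tilde\phi+\phi_*)$, regarded as a function of $(s,\theta)\in\R\times S^{d-2}$. Its potential inside $\Sigma$ is $\tilde\phi+\phi_*$. For each $s$, it is a polynomial of degree at most $m$ in $\theta$. Moreover,
\[
\|\partial_s^j\mathcal D\tilde\phi\|_\infty\le C\|\partial_1^j\tilde\phi\|_{C^3(\Sigma)}\le HC^{j+1}j!.
\]
So $\sigma$ extends analytically in $s$ to a strip $|\operatorname{Im}s|\le c_0$, where $c_0\le1/4$. If $K$ is a large constant, then on this strip
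\[
|\sigma-\sigma_0|\le\sigma_0/2,\qquad\text{where }\sigma_0:=KH(d-3)/\omega.
\]

{\bf Step 3: lines.} With $A:=(x_1-s)^2+|x'|^2+1$, we have $G(x-(s,\theta))=(A-2x'\cdot\theta)^{1-d/2}/(d-2)$. By the binomial series, for $|x'|\le1/8$ this is within $CA^{1-d/2}(4|x'|)^m$ of a polynomial of degree $m$ in $\theta$. Let $\theta_1,\dots,\theta_M$ be the points given by \cite{BRV}. Replace the wall by the $M$ lines $\R\times\{\theta_i\}$, with linear densities
\[
\lambda_i(s):=|S^{d-2}|\,\sigma(s,\theta_i)/M.
\]
Since $\int A^{1-d/2}\,ds\le C$, the potential changes by at most $CH(4|x'|)^m$.

{\bf Step 4: points.} Fix a line and drop the index $i$. On the strip, $|\lambda-\lambda_0|\le\lambda_0/2$, where $\lambda_0\asymp H/M\ge c$. Let $\Phi(s):=\int_0^s\lambda$. Put a point at each $s_j$ with $\Phi(s_j)=j\in\Z$. These points satisfy (i).

The function $g(s):=G(x-(s,\theta))$ is analytic on the strip, and is bounded there by $C(1+|s-x_1|)^{2-d}$. The Poisson summation formula, applied to $g\circ\Phi^{-1}$, gives
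\[
\sum_jg(s_j)-\int g\lambda=\sum_{p\ne0}\int g(s)\lambda(s)e^{2\pi ip\Phi(s)}\,ds.
\]
Move the contour to $\operatorname{Im}s=c_0\operatorname{sign}p$, where $|e^{2\pi ip\Phi}|\le e^{-\pi|p|c_0\lambda_0}$. The error for one line is then at most $C\lambda_0e^{-c\lambda_0}$. The error for all lines is at most $CHe^{-cH/M}$, which proves (ii).
\end{proof}

\section{Proof of the main theorem -- lower bound}

Let $0<b\le1$ and $0<u\le R$, and put $T:=\{|x_1|\le2R,\ |x'|\le b\}$. We say that $\CZ$ has a {\bf $(u,b)$-channel} if $T$ contains no star and, writing $F=(F_1,F')$,
\[
u\le F_1\le4u,\qquad|F'(x)-\kappa x'|\le\eta_0b\qquad\text{on }T.
\]
Here $\eta_0=\eta_0(d)$ is a small constant, fixed in the next proof. Recall the cell $\cell^0$ from \eqref{eq:palm}.

\begin{proposition}\label{prop:capture}
Suppose that $\CZ$ has a $(u,b)$-channel. Then, almost surely:
\begin{enumerate}
\item[(a)] $\vol(\cell^0\setminus B(0,R))\ge c\min(1,ub^{d-1})\,e^{-\omega R/u}$.
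\item[(b)] If $ub^{d-1}\ge C_2$, for a suitable constant $C_2$, then for every $R_0>0$,
\[
\vol(\cell^0\setminus B(0,R_0))\ge1-CR_0b^{d-1}-e^{-cR/u}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The force of $\CZ\cup\{0\}$ is $\tilde F=F-x/|x|^d$. Write $\rho=|x'|$.

(a) Let $\sigma:=c_1\min(1,u^{-1/(d-1)})$, with $c_1$ small. On $T\cap\bar B(0,2\sigma)$ we have $|F|\le\frac12|x|^{1-d}$, so $|x|$ decreases along the flow. On the part of this set where $\rho=b$, the field $\tilde F$ points into $T$. So the whole set flows to $0$. It contains the disc
\[
\Sigma:=\{x_1=-\sigma,\ \rho\le b'\},\qquad b':=c_2\min(b,\sigma).
\]

Run the flow backward from $\Sigma$, and put $s=-x_1$. While we remain in $T$,
\[
\dot s\ge u+s|x|^{-d},\qquad\dot\rho\le\rho|x|^{-d}-\kappa\rho+\eta_0b.
\]
Suppose that $\rho\ge2\eta_0b/\kappa$. Then $\dot\rho\le0$ if $s\ge C$. For smaller $s$ we have $d\log\rho/ds\le\min(1/s,s^{-d}/u)$, and the integral of this over $[\sigma,C]$ is bounded. Hence $\rho\le C\max(b',\eta_0b)<b$, provided that $c_2$ and $\eta_0$ are small.

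So the backward curves stay in $T$ until $x_1=-2R$. They reach $x_1=-R$ within time $R/u$, and then spend time at least $R/(4u+1)\ge c$ in $\{x_1\le-R\}$. The flux through $\Sigma$ is at least $cub'^{d-1}\ge c\min(1,ub^{d-1})$. The backward flow contracts volume at rate $\omega$, so (a) follows.

(b) On $T\setminus B(0,b/2)$ we have $u/2\le\tilde F_1\le5u$. Consider a flow curve from a point of $\cell^0\setminus T$, after its last entrance into $T$. This entrance is not through the cap $x_1=2R$, where the field points outward.

Suppose it is through the side. Then $\rho$ must decrease from $b$ to $b/2$. Until this happens, $\dot\rho\ge-\rho|x|^{-d}$ and $\dot x_1\ge u/2$. So
\[
\log2\le\frac2u\int_\R(s^2+b^2/4)^{-d/2}\,ds\le\frac C{ub^{d-1}},
\]
which is false for large $C_2$. The curve therefore enters through the cap $x_1=-2R$, and needs time at least $R/(5u)$ to reach $0$. By \eqref{eq:liouville}, $\vol(\cell^0\setminus T)\le e^{-cR/u}$. Finally, $\vol(T\cap B(0,R_0))\le CR_0b^{d-1}$.
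\end{proof}

We give two constructions of channels. When $d\ge4$, we take for $r$ the power of $2$ in $[L^{2/d},2L^{2/d})$.

\begin{proposition}[Wormhole]\label{prop:worm}
Let $d\ge4$. There are $C_4,c_4>0$ with the following property. Suppose that $a,b,H$ and an integer $m\ge1$ satisfy
\begin{gather*}
a\le\frac r{2C_3},\qquad aR^{-\alpha/2}\le b\le\min\Big(1,\frac a{4C_3}\Big),\qquad\Big(\frac{2C_3b}a\Big)^m\le R^{-10},\\
C_4m^{d-2}La^{2-d}\le H\le c_4R^2.
\end{gather*}
Then, with probability at least $\exp(-CRHa^{d-3}L)$, there is a $(u,b)$-channel with $u=H/(10R)$, in which moreover $|F'-\kappa x'|\le\eta_0b/2$.
\end{proposition}

\begin{proposition}[Attracting galaxy]\label{prop:gal}
(a) If $d=3$ and $1\le u\le cR$, there is a $(u,1)$-channel with probability at least $\exp(-Cu^2R)$.

(b) If $d=4$ and $R^{-1/2}\le u\le2\omega$, then for some deterministic $b\ge R^{-\alpha}$ there is a $(u,b)$-channel with probability at least $\exp(-CRL^{3/2}-Cu^2R^2)$.
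\end{proposition}

\begin{proof}[Proof of the upper bounds on $I(R,v)$ in Theorem \ref{thm:main}]
In each case we combine a channel with Proposition \ref{prop:capture} and \eqref{eq:palm}. When $v=0$ we only use that the volume obtained is positive.

{\bf Dimension 3.} Let $t_0$ be a large constant. For $t\ge t_0$, take $u=\max(1,2\omega R/t)$ in Proposition \ref{prop:gal}(a). The volume obtained is at least $ce^{-t/2}>v$, so $I\le C(R+R^3/t^2)$. For $t\le t_0$, use the bound $I(R,v_1)\le CR^3$ of \cite[Theorem 1.4(a)]{CPPR2}. This proves (a).

{\bf Galaxies in dimension 4.} For $t\ge R$, take $u=\max(R^{-1/2},2\omega R/t)$ in Proposition \ref{prop:gal}(b). The volume is at least $R^{-C}e^{-t/2}>v$. So
\begin{equation}\label{eq:gal4}
I(R,v)\le C(RL^{3/2}+R^4/t^2)\qquad(d=4,\ t\ge R),
\end{equation}
which proves (b).

{\bf Thin wormholes.} Let $d\ge4$, $\beta>\frac d{d-2}$ and $t\ge\beta L$. Choose $0<\eps\le\alpha/2$ with $\beta':=\frac d{d-2}+d\eps<\beta$, and then $K$ with $10\omega/K\le1-\beta'/\beta$. In Proposition \ref{prop:worm} take $m=\lceil11/\eps\rceil$ and
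\[
H=\max\Big(\frac{KR^2}t,\ C_4m^{d-2}L\Big(\frac{2C_3}r\Big)^{d-2}\Big),\qquad a=m\Big(\frac{C_4L}H\Big)^{\frac1{d-2}},\qquad b=aR^{-\eps}.
\]
Since $Ha^{d-2}\ge10$ and $a\ge R^{-2/(d-2)}$, we have $ub^{d-1}\ge R^{\eps-\beta'}$. The volume is therefore at least $cR^{\eps-\beta'}e^{-10\omega t/K}>v$. The cost is at most $CRL^2/a$, which gives
\begin{equation}\label{eq:thin}
I(R,v)\le C\big(RL^{2-2/d}+\Kn L^{2-\frac1{d-2}}\big)\qquad(t\ge\beta L).
\end{equation}
This proves (c) and (e).

{\bf Thick wormholes.} Let $d\ge4$. In Proposition \ref{prop:worm} take $m=\lceil15L\rceil$, $H=c_4R^2$ and
\[
b=K\max\Big(\Big(\frac vR\Big)^{\frac1{d-1}},\ \Big(\frac{L^{d-1}}{R^2}\Big)^{\frac1{d-2}}\Big),\qquad a=4C_3b.
\]
For a large constant $K$ the hypotheses hold, and the volume is at least $c\min(1,K^{d-1}v)$. This exceeds $v$ if $v\le v_0$, for some constant $v_0>0$. The cost is at most $CR^3a^{d-3}L$, so
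\begin{equation}\label{eq:thick}
I(R,v)\le C\Kk L+R^{\frac d{d-2}}L^C.
\end{equation}

For $v_0\le v\le v_1$, take instead $H=10\eta R^2$ and $b^{d-1}=C_2/(\eta R)$, with $\eta$ a small constant and the same $m$ and $a/b$. Apply Proposition \ref{prop:capture}(b) with $R_0=\eta^2R$. The volume outside $B(0,R_0)$ is at least $1-C\eta-e^{-c/\eta}>v_1$. The cost is at most $CR_0^{2d/(d-1)}L$. After renaming $R_0$, we see that \eqref{eq:thick} holds for all $v\le v_1$. This proves (d).

Finally, let $d\ge4$. Use \eqref{eq:thin} for $t\ge3L$ and \eqref{eq:thick} for $t\le3L$. They give $I\le(R+\Kn+\Kk)L^C$. We have $\Kn+\Kk\le C(R+\Kg)$, unless $d=4$ and $t\ge R$, in which case \eqref{eq:gal4} applies. Together with (a), this proves the upper bound in \eqref{eq:all}.
\end{proof}

\subsection{First construction -- Wormhole}

\begin{proof}[Proof of Proposition \ref{prop:worm}]
The hypotheses imply that $a\ge R^{-1}$ and $b\ge R^{-1-\alpha/2}$. Since $L\asymp r^{d/2}$, they also give $H\ge cC_4r^{2-d/2}$, and hence $u\ge c/(RL)$. Call an error in the force \emph{negligible} if its first component is $o(u)$ and its transverse part is $o(b)$, uniformly on $T$. Both error terms in Lemma \ref{lem:prism} are negligible.

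Condition on a configuration outside $\Pi$ which belongs to the event of that lemma. If $C_4$ is large, then $|h|\le H/4$. Define the harmonic function
\[
\phi_0(x):=\frac H2\sin\Big(\frac{x_1}{4R}\Big)\int_{S^{d-2}}\exp\Big(\frac{x'\cdot\theta}{4R}\Big)\,d\theta,
\]
where $d\theta$ is the uniform probability measure. On $T$, the first component of $\nabla\phi_0$ lies in $[1.05u,1.3u]$. Its transverse part is at most $CHb/R^2$, and this is at most $\eta_0b/4$ if $c_4$ is small.

Apply Theorem \ref{thm:cage} to $\phi=\phi_0-h$. For large $C_4$, the error in (ii) is at most $CHR^{-10}$ on $\{|x'|\le2b\}$. The error is a harmonic function, so its gradient on $T$ is at most $CHR^{-10}/b\le R^{-6}$. Thus the force of $\mathcal W$ equals $\nabla\phi_0-\nabla h$ up to a negligible error.

Delete the points of $\mathcal W$ with $|w_1|>10R$. By (i), this changes the first component of the force on $T$ by at most $CHa^{d-3}R^{2-d}=o(u)$. It changes the transverse part by at most $CHa^{d-2}R^{1-d}\le Car^{d-3}/R=o(b)$. There remain $N\le CRHa^{d-3}\le R^4$ points. Moving each of them by at most $R^{-2d-10}$ changes the force on $T$ by at most $CNa^{-d}R^{-2d-10}$, which is negligible.

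Suppose that the stars in $\Pi$ are exactly $N$ such displaced points. By Lemma \ref{lem:prism}, the force on $T$ is then $(0,\kappa x')+\nabla\phi_0$ up to a negligible error. This is the required channel. The conditional probability of this arrangement is at least
\[
e^{-\vol(\Pi)}\big(cR^{-d(2d+10)}\big)^N/N!\ge\exp(-CRr^{d-1}-CNL).
\]
Finally, $R\le Rr^{d-1}\le CRL^2/a\le CRHa^{d-3}L$.
\end{proof}

\subsection{Second construction -- Attracting galaxy}

\begin{proof}[Proof of Proposition \ref{prop:gal}]
We first find an event $\Omega$ on which $T$ contains no star and
\[
|F_1|\le u/4,\qquad|F'-\kappa x'|\le\eta_0b/2\qquad\text{on }T.
\]
For $d=3$, take $b=1$ and let $r$ be a large constant. Let $\Omega$ be the event of Lemma \ref{lem:prism}, intersected with the event that $\Pi$ is empty. Then $F=(0,\kappa x')+O(r^{-1/2})+o(1)$ on $T$, and $\P(\Omega)\ge e^{-CR}$.

For $d=4$, let $\Omega$ be the event of Proposition \ref{prop:worm} with $a=r/(2C_3)$, $b=aR^{-\alpha/2}$, $m=\lceil22/\alpha\rceil$ and $H=C_4m^2L/a^2\asymp1$. On this event $|F_1|\le C/R\le u/4$, and $\P(\Omega)\ge\exp(-CRL^{3/2})$.

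Now add an independent Poisson process $\CZ'$ of intensity $\lambda$ on the ball $B(20dRe_1,R)$. By Newton's theorem, its mean force on $T$ is that of a point mass on the axis. We may choose $\lambda\asymp u/R$ so that the first component of this mean force lies in $[1.5u,1.9u]$ on $T$. Its transverse part is at most $Cub/R\le\eta_0b/4$. By the mean value bound, with probability at least $1/2$ the force of $\CZ'$ differs from its mean on $T$ by at most
\[
C(uR^{1-d})^{1/2}=o(\min(u,b)).
\]
So $\CZ\cup\CZ'$ has a $(u,b)$-channel with probability at least $\P(\Omega)/2$.

The law of $\CZ\cup\CZ'$ has a density with respect to the law of $\CZ$, and the second moment of this density is $\exp(\lambda^2\vol B(0,R))\le\exp(Cu^2R^{d-2})$. By Cauchy--Schwarz, $\CZ$ itself has a $(u,b)$-channel with probability at least $\frac14\P(\Omega)^2\exp(-Cu^2R^{d-2})$.
\end{proof}

\begin{thebibliography}{99}
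\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska. Optimal asymptotic bounds for spherical designs. \emph{Ann. of Math.} 178 (2013), 443--452.
\bibitem{BE} P. Borwein and T. Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.
\bibitem{CPPR1} S. Chatterjee, R. Peled, Y. Peres and D. Romik. Gravitational allocation to Poisson points. \emph{Ann. of Math.} 172 (2010), 617--671. Statement numbers refer to arXiv:math/0611886.
\bibitem{CPPR2} S. Chatterjee, R. Peled, Y. Peres and D. Romik. Phase transitions in gravitational allocation. \emph{Geom. Funct. Anal.} 20 (2010), 870--917. Statement numbers refer to arXiv:0903.4647.
\bibitem{EP} A. Enciso and D. Peralta-Salas. The finiteness conjecture for equilibria of electric fields generated by point charges of one sign. arXiv:2609.03965 (2026).
\bibitem{Es} C.-G. Esseen. On the Kolmogorov--Rogozin inequality for the concentration function. \emph{Z. Wahrsch. Verw. Gebiete} 5 (1966), 210--216.
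\bibitem{HP} A. E. Holroyd and Y. Peres. Extra heads and invariant allocations. \emph{Ann. Probab.} 33 (2005), 31--52.
\bibitem{KM} J. Korevaar and J. L. H. Meyers. Spherical Faraday cage for the case of equal point charges and Chebyshev-type quadrature on the sphere. \emph{Integral Transforms Spec. Funct.} 1 (1993), 105--117.
\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg. Transportation to random zeroes by the gradient flow. \emph{Geom. Funct. Anal.} 17 (2007), 887--935.
\bibitem{St} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{TW} L. N. Trefethen and J. A. C. Weideman. The exponentially convergent trapezoidal rule. \emph{SIAM Rev.} 56 (2014), 385--458.
\end{thebibliography}

\end{document}
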